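\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Inner products of eigenfunctions over curves]
{A short proof of the bounds for inner products of eigenfunctions over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xi proved that the inner product over a smooth closed curve of two eigenfunctions $e_\la$, $e_\mu$ of a compact Riemannian surface is $O((1+\mu)^{1/2})$ if $\mu\le\la$, and $O((1+\mu)^{1/4})$ if $\mu<c\la$ with $c<1$. We give a short proof from Green's formula and van der Corput's lemma. We split $e_\la$ into a transversal part, which is bounded in $L^2$ of the curve, and a tangential part, which is disposed of by one integration by parts. No wave parametrix, stationary phase expansion or microlocal calculus is used, and the $L^2$-restriction bound is proved along the way. The constants depend on the curve only through its length and total curvature.
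\end{abstract}

\maketitle

\section{Introduction}
Throughout, $(M,g)$ is a smooth compact Riemannian surface without boundary, and $e_\la$ is an eigenfunction of frequency $\la\ge0$ and unit norm:
$$-\Delta_g e_\la=\la^2e_\la,\qquad \|e_\la\|_{L^2(M)}=1.$$
We are concerned with the size of such functions along a smooth curve $\gamma$, always parametrized by arc length $s$. We first recall the two classical estimates on this subject.

\subsection{Period Integrals}
For a fixed closed curve one has, uniformly in $\la$,
\begin{equation}\label{period}
\Big|\int_\gamma e_\la\,ds\Big|\le C_\gamma .
\end{equation}
This is due to Good \cite{Good} and Hejhal \cite{Hej} for closed geodesics of hyperbolic surfaces, and to Zelditch \cite{Zel} in general. Chen and Sogge \cite{CS} gave a proof by oscillatory integrals. Reznikov \cite{Rez} and Xi \cite{Xi} extended the bound to \emph{generalized periods}, in which $e_\la$ is integrated against $e^{-i\nu s}$ with $|\nu|<c\la$.

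\subsection{$L^2$-restrictions}
Burq, G\'erard and Tzvetkov \cite{BGT} proved that
\begin{equation}\label{rest}
\|e_\la\|_{L^2(\gamma)}\le C_\gamma(1+\la)^{\frac14},
\end{equation}
a bound that can also be deduced from the work of Tataru \cite{Tat}. The growth in \eqref{rest} comes from the directions tangent to $\gamma$. It is known that the part of $e_\la|_\gamma$ which is microlocalized away from these directions stays bounded in $L^2(\gamma)$; see Christianson, Hassell and Toth \cite{CHT} and Galkowski \cite{Gal}.

\subsection{Inner Products over Smooth Curves}
Xi \cite[Theorem 1]{Xi} found a bilinear estimate which contains both \eqref{period} and \eqref{rest}, and our purpose is to give a simple proof of it. To keep track of the curve, let $|\gamma|$ be its length, let $\kappa=|D_s\dot\gamma|$ be the absolute value of its geodesic curvature, and put
$$\ell(\gamma)=|\gamma|+\int_\gamma\kappa\,ds .$$

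\begin{theorem}\label{thm1}
Let $\gamma$ be a smooth closed curve on $M$. If $0\le\mu\le\la$, then
\begin{equation}\label{half}
\Big|\int_\gamma e_\la\overline{e_\mu}\,ds\Big|\le C\,\ell(\gamma)\,(1+\mu)^{\frac12},
\end{equation}
where $C$ depends only on $(M,g)$. If $0<c<1$ and $0\le\mu<c\la$, then
\begin{equation}\label{quarter}
\Big|\int_\gamma e_\la\overline{e_\mu}\,ds\Big|\le C\,\ell(\gamma)\,(1+\mu)^{\frac14},
\end{equation}
where $C$ depends only on $(M,g)$ and $c$. For a compact arc the same bounds hold with $1+\ell(\gamma)$ in place of $\ell(\gamma)$.
\end{theorem}

{\bf Remark:} In \cite{Xi} the factor in front is written $C|\gamma|$. Since $\ell(\gamma)\le(1+\max\kappa)|\gamma|$, Theorem \ref{thm1} gives that form for every smooth closed curve, and with a single constant for all closed geodesics. The statement in \cite{Xi} does not list $\gamma$ among the data on which $C$ depends, but the proof there takes its parameters small in terms of the curvature of $\gamma$. Such a dependence is unavoidable: we show in \S5 that the bounds with $C|\gamma|$ and $C$ independent of $\gamma$ are false.

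\smallskip
We obtain Theorem \ref{thm1} by cutting the curve into arcs and applying the following local result.

\begin{theorem}\label{thm2}
Given $0<c<1$, there are $\delta>0$ and $C$, depending only on $(M,g)$ and $c$, such that every smooth compact arc with $\ell(\gamma)\le\delta$ satisfies
\begin{align}
\|e_\la\|_{L^2(\gamma)}&\le C(1+\la)^{\frac14}&&\text{for }\la\ge0,\label{locrest}\\
\Big|\int_\gamma e_\la\overline{e_\mu}\,ds\Big|&\le C\big(\|e_\mu\|_{L^2(\gamma)}+1\big)&&\text{for }0\le\mu<c\la.\label{locinner}
\end{align}
\end{theorem}

We know of two earlier proofs of \eqref{quarter}. Xi represents both eigenfunctions by the kernel of \cite[Lemma 5.1.3]{SFIO}, which comes from the half wave parametrix. He evaluates the integral over $\gamma$ by stationary phase, at a critical point depending on two points of $M$. This leaves a degenerate oscillatory integral operator, which he estimates by a $TT^*$ argument and a dyadic decomposition. For \eqref{half} he also quotes \eqref{rest}. Brown \cite[\S1.3]{Brown} recovers \eqref{quarter} for large $\la$ from a bound of the type \eqref{locinner}, proved with defect measures and geodesic beams, and again quotes \eqref{rest}.

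Our strategy is to split $e_\la$ by direction \emph{before} pairing it with $e_\mu$. Green's formula writes $e_\la$ as a superposition of circular waves. A wave which meets $\gamma$ at angle $\theta$ oscillates along $\gamma$ with frequency $\la\cos\theta$. Fix $c<c_1<1$. The waves with $|\cos\theta|\le c_1$ add up to a function bounded in $L^2(\gamma)$, so the Cauchy--Schwarz inequality handles them. The others oscillate faster than any of the waves that make up $e_\mu$, so one integration by parts handles them. The critical point and the degenerate operator never appear. Moreover, a single computation gives both the $L^2(\gamma)$ bound just mentioned and \eqref{locrest}. Thus the whole theorem costs little more than its special case \eqref{rest}.

The ingredients all have precedents. Lemma \ref{mean} uses the first term of Hadamard's parametrix for $\Delta_g+\la^2$; see \cite[\S17.4]{Hor} and \cite{Sef}. The proof of Lemma \ref{two} is the $TT^*$ argument of \cite[\S3]{BGT}, with an angular cutoff added. Nonstationary phase is used in \cite[\S3]{CHT} to show that a restricted eigenfunction has essentially no frequencies above its own, and the reduction to $\|e_\mu\|_{L^2(\gamma)}$ is in \cite{Brown}. What we add is the short route through these ideas and the explicit dependence on $\gamma$. No result about eigenfunctions from these works is assumed in the proof.

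The mean value formula is derived in \S2 and the $L^2$ bounds in \S3. Theorems \ref{thm1} and \ref{thm2} are proved in \S4. Sharpness is discussed in \S5, and some variants in \S6.

After multiplying $g$ by a constant, we may take the injectivity radius to be at least $10$. We write $d$ for the Riemannian distance and $dy$ for the area element. The letter $C$ stands for constants depending at most on $(M,g)$ and $c$. The nonzero frequencies are bounded below, so $1+\la\le C\la$ whenever $\la>0$.

\section{A Mean Value Formula}
Let $H=\frac i4H_0^{(1)}$, where $H^{(1)}_0$ is the Hankel function. We need the following classical facts \cite[\S\S10.2, 10.6, 10.7, 10.17]{NIST}. For $\rho>0$, and with a numerical constant $k_0$,
\begin{gather}
H''+\rho^{-1}H'+H=0,\qquad \lim_{\rho\to0}\rho H'(\rho)=-\frac1{2\pi},\label{H1}\\
|H(\rho)|\le C\rho^{-\frac12},\qquad \big|H'(\rho)-k_0\rho^{-\frac12}e^{i\rho}\big|\le C\rho^{-\frac32}.\label{H2}
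\end{gather}

\begin{lemma}\label{mean}
There is a function $a\in C^\infty(M\times M)$, independent of $\la$ and supported where $1\le d(x,y)\le2$, such that
\begin{equation}\label{rep}
e_\la(x)=\la^{\frac12}\int_M e^{i\la d(x,y)}a(x,y)e_\la(y)\,dy+R_\la(x),
\end{equation}
where $|R_\la|\le C(1+\la)^{-\frac12}$ and $|\nabla R_\la|\le C(1+\la)^{\frac12}$ on $M$.
\end{lemma}

\begin{proof}
If $\la=0$, then $R_0=e_0$ is locally constant and there is nothing to prove. Let $\la>0$. In normal coordinates $y=\exp_xz$, write $r=|z|=d(x,y)$ and $dy=\Theta(x,y)\,dz$. The function $\Theta$ is smooth and positive, and $\Theta(x,x)=1$. For radial $F$ we have $\Delta_gF=F''+(r^{-1}+\partial_r\Theta/\Theta)F'$. With $A=\Theta^{-1/2}$, the product rule therefore gives
$$\Delta_g(AF)=A\,(F''+r^{-1}F')+F\,\Delta_gA,$$
all derivatives being taken in $y$.

Fix a smooth $\chi(r)$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Put $\Phi(r)=H(\la r)$ and $W=A\chi\Phi$. By \eqref{H1}, for $r>0$,
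$$(\Delta_g+\la^2)W=2A\chi'\Phi'+q\Phi,\qquad q=A(\chi''+r^{-1}\chi')+\chi\Delta_gA .$$
Here $q(x,y)$ is smooth and independent of $\la$. Apply Green's formula to $e_\la$ and $W$ on $\{r>\eps\}$. By \eqref{H1} and \eqref{H2}, the boundary term $\int_{r=\eps}(W\partial_re_\la-e_\la\partial_rW)$ tends to $e_\la(x)$ as $\eps\to0$. Hence
$$e_\la(x)=\int_M(2A\chi'\Phi'+q\Phi)\,e_\la\,dy .$$
By \eqref{H2}, $\Phi'=k_0\la^{1/2}r^{-1/2}e^{i\la r}+E(r)$, where $|E|\le C\la^{-1/2}$ on $[1,2]$. So \eqref{rep} holds with $a=2k_0A\chi'r^{-1/2}$, and $R_\la(x)$ is the sum of the two integrals
$$\int_{|z|\le2}F(|z|)\,Q(x,\exp_xz)\,e_\la(\exp_xz)\,dz,\qquad (F,Q)=(2\chi'E,\,A\Theta),\ \ (\Phi,\,q\Theta).$$
In both cases $Q$ is smooth and independent of $\la$, and $F(|z|)$ has norm at most $C\la^{-1/2}$ in $L^2(|z|\le2)$. The Cauchy--Schwarz inequality gives $|R_\la|\le C\la^{-1/2}$. Now use a local orthonormal frame to regard $z$ as a point of $\R^2$. A derivative in $x$ then falls only on $Q$ and $e_\la$. Since $\|\nabla e_\la\|_{L^2(M)}=\la$, we get $|\nabla R_\la|\le C\la^{-1/2}(1+\la)$.
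\end{proof}

\section{Restriction Bounds: Two $L^2$ Estimates}
Let $\gamma:I\to M$ be a smooth compact arc with $\ell(\gamma)\le\delta\le\frac14$. Let $U$ be the set of $y$ such that $\frac12<d(\gamma(s),y)<3$ for all $s\in I$. It contains the support of every $a(\gamma(s),\cdot\,)$. For $y\in U$ put
$$\phi(s,y)=d(\gamma(s),y),\qquad p(s,y)=\partial_s\phi(s,y).$$
If $y=\exp_{\gamma(s)}(r\omega)$ with $|\omega|=1$ and $r=\phi(s,y)$, then $p(s,y)=-\langle\omega,\dot\gamma(s)\rangle$ by Gauss' lemma. In particular $|p|\le1$. Furthermore
$$\partial_sp=\nabla_x^2d\,(\dot\gamma,\dot\gamma)+\langle\nabla_xd,\,D_s\dot\gamma\rangle,$$
and $d$ is smooth on the compact set $\{\frac12\le d\le3\}$. Therefore
\begin{equation}\label{var}
\int_I\|\partial_sp(s,\cdot\,)\|_{C^3(U)}\,ds\le C_0\int_I(1+\kappa)\,ds\le C_0\delta,
\end{equation}
where $C_0$ depends only on $(M,g)$. We require $C_0\delta<1$.

Fix $c<c_1<c_2<1$ and a real smooth function $\beta$ which equals $1$ on $[-c_1,c_1]$ and vanishes outside $[-c_2,c_2]$. For $b=1$, $\beta$ or $1-\beta$, define
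$$T_bf(s)=\la^{\frac12}\int_Ue^{i\la\phi(s,y)}\,a(\gamma(s),y)\,b(p(s,y))\,f(y)\,dy .$$
Lemma \ref{mean} says that
\begin{equation}\label{split}
e_\la\circ\gamma=T_1e_\la+R_\la\circ\gamma=T_\beta e_\la+T_{1-\beta}e_\la+R_\la\circ\gamma .
\end{equation}
We call $T_\beta e_\la$ the transversal part and $T_{1-\beta}e_\la$ the tangential part.

We shall use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}: if $\psi$ is real and smooth with $|\psi''|\ge\frac12$ on an interval $J$, then $\big|\int_Je^{i\Lambda\psi}B\big|\le C|\Lambda|^{-1/2}\big(\sup_J|B|+\int_J|B'|\big)$, with an absolute constant.

\begin{lemma}\label{two}
If $\delta$ is small enough, depending only on $(M,g)$ and $c$, then
$$\|T_\beta\|_{L^2(M)\to L^2(I)}\le C,\qquad \|T_1\|_{L^2(M)\to L^2(I)}\le C\la^{\frac14}.$$
\end{lemma}

\begin{proof}
Let $b=\beta$ or $1$, and let $K_b(s,t)$ be the kernel of $T_bT_b^*$. Fix $s\ne t$ and use polar coordinates $y=\exp_{\gamma(t)}(r\omega)$, with the angle $\theta$ of $\omega$ measured from $-\dot\gamma(t)$. Then $p(t,y)=\cos\theta$. For each $r\in[1,2]$,
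$$\phi(s,y)-\phi(t,y)=(s-t)\,\psi(\theta),\qquad \psi(\theta)=\frac1{s-t}\int_t^sp(\tau,y)\,d\tau,$$
and \eqref{var} gives $\|\psi-\cos\|_{C^3}\le C\delta$. With $\Lambda=\la(s-t)$ we have
$$K_b(s,t)=\la\int_1^2\!\!\int_0^{2\pi}e^{i\Lambda\psi}B\,d\theta\,dr,$$
where
$$B=a(\gamma(s),y)\,\overline{a(\gamma(t),y)}\;b(p(s,y))\,b(\cos\theta)\;\Theta(\gamma(t),y)\,r .$$
The amplitude $B$ is periodic in $\theta$, and it is bounded by $C$ together with its first two $\theta$-derivatives. In particular $|K_b|\le C\la$.

If $b=\beta$, then $|\cos\theta|\le c_2$ on the support of $B$. For small $\delta$ we have $|\psi'|\ge\frac12(1-c_2^2)^{1/2}$ there, and two integrations by parts in $\theta$ give
$$|K_\beta(s,t)|\le C\la\,(1+\la|s-t|)^{-2}.$$
If $b=1$, divide the circle into two arcs on which $|\sin\theta|\ge2^{-1/2}$ and two on which $|\cos\theta|\ge2^{-1/2}$. For small $\delta$ we have $|\psi'|\ge\frac12$ on the former and $|\psi''|\ge\frac12$ on the latter. One integration by parts on the former, and van der Corput's lemma on the latter, give
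$$|K_1(s,t)|\le C\la\,(1+\la|s-t|)^{-\frac12}.$$
The integrals of these two majorants over $|s-t|\le1$ are at most $C$ and $C\la^{1/2}$. By Young's inequality, $\|T_\beta T_\beta^*\|\le C$ and $\|T_1T_1^*\|\le C\la^{1/2}$.
\end{proof}

\section{Inner Products over Curves: Proof of Theorems \ref{thm1} and \ref{thm2}}
For a smooth function $h$ on $I$ put $\|h\|_*=\sup|h|+\int_I|h'|$. Note that $\|h_1h_2\|_*\le\|h_1\|_*\|h_2\|_*$. Suppose that $\Psi$ is real, that $|\Psi'|\ge m>0$ on the support of $h$, and that $\int_I|\Psi''|\le Cm$. One integration by parts, boundary terms included, gives
\begin{equation}\label{ibp}
\Big|\int_Ie^{i\Psi}h\,ds\Big|\le2\sup\Big|\frac h{\Psi'}\Big|+\int_I\Big|\Big(\frac h{\Psi'}\Big)'\Big|\,ds\le\frac Cm\,\|h\|_* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
The bound \eqref{locrest} follows at once from \eqref{split} and Lemmas \ref{mean} and \ref{two}. The same lemmas show that $T_\beta e_\la+R_\la\circ\gamma$ has norm at most $C$ in $L^2(I)$. This part of $e_\la$ therefore contributes at most $C\|e_\mu\|_{L^2(\gamma)}$ to \eqref{locinner}.

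The contribution of the tangential part is
\begin{equation}\label{tan}
\la^{\frac12}\int_Ue_\la(y)\,G(y)\,dy,\qquad G(y)=\int_Ie^{i\la\phi(s,y)}h_y(s)\,\overline{e_\mu(\gamma(s))}\,ds,
\end{equation}
where $h_y(s)=a(\gamma(s),y)\big(1-\beta(p(s,y))\big)$. We have $\|h_y\|_*\le C$ by \eqref{var}, and $|p(s,y)|\ge c_1$ on the support of $h_y$. Applying Lemma \ref{mean} to $e_\mu$, we find
\begin{multline*}
G(y)=\mu^{\frac12}\int_U\overline{e_\mu(z)}\int_Ie^{i[\la\phi(s,y)-\mu\phi(s,z)]}\,h_y(s)\,\overline{a(\gamma(s),z)}\,ds\,dz\\
+\int_Ie^{i\la\phi(s,y)}\,h_y(s)\,\overline{R_\mu(\gamma(s))}\,ds .
\end{multline*}
On the support of $h_y$, each of the two phases has $s$-derivative at least
$$c_1\la-\mu\ge(c_1-c)\la$$
in absolute value. By \eqref{var}, their second derivatives have norm at most $C\la$ in $L^1(I)$. Also $\|a(\gamma(\cdot),z)\|_*\le C$ and $\|R_\mu\circ\gamma\|_*\le C(1+\mu)^{1/2}$. So \eqref{ibp} applies with $m=(c_1-c)\la$. Since normalized eigenfunctions are bounded in $L^1(M)$, it gives
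$$|G(y)|\le C(1+\mu)^{\frac12}\la^{-1}.$$
Hence the contribution \eqref{tan} is at most $C(1+\mu)^{1/2}\la^{-1/2}\le C$ in absolute value. This proves \eqref{locinner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First let $\gamma$ be an arc with $\ell(\gamma)\le\delta$. If $\mu<c\la$, then \eqref{locinner}, followed by \eqref{locrest} for $e_\mu$, bounds the inner product by $C(1+\mu)^{1/4}$. Now take $c=\frac12$. In the remaining range $\la/2\le\mu\le\la$, the Cauchy--Schwarz inequality and \eqref{locrest} give the bound $C(1+\mu)^{1/2}$.

A general curve can be cut into at most $1+\ell(\gamma)/\delta$ such arcs. Summing gives both estimates with the factor $1+\ell(\gamma)$.

It remains to check that a closed curve has $\ell(\gamma)>\delta$, so that the $1$ can be dropped. Suppose that $\ell(\gamma)\le\delta$, pick $t\in I$ and let $y=\exp_{\gamma(t)}(-\dot\gamma(t))$. Then $p(t,y)=1$, so $p(s,y)\ge1-C_0\delta>0$ for all $s$ by \eqref{var}. Thus $d(\gamma(s),y)$ is strictly increasing in $s$, and $\gamma$ is not closed.
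\end{proof}

\section{Sharpness of Theorem \ref{thm1}}
The exponents $\frac12$ and $\frac14$ are attained by spherical harmonics on the equator of $S^2$; see \cite[\S5]{Xi}. We show here that $\ell(\gamma)$ cannot be replaced by $|\gamma|$ if $C$ is to be independent of $\gamma$.

On the unit sphere let $\vartheta$ be the distance from the north pole, and take
$$e_\la=\Big(\frac{2k+1}{4\pi}\Big)^{\frac12}P_k(\cos\vartheta),\qquad e_0=(4\pi)^{-\frac12},$$
where $P_k$ is the Legendre polynomial and $\la^2=k(k+1)$. For the circle $\gamma_\eps=\{\vartheta=\eps\}$ we get
$$\frac1{|\gamma_\eps|}\int_{\gamma_\eps}e_\la\overline{e_0}\,ds=\frac{\sqrt{2k+1}}{4\pi}\,P_k(\cos\eps)\longrightarrow\frac{\sqrt{2k+1}}{4\pi}\qquad\text{as }\eps\to0 .$$
The limit is unbounded in $k$, although $\mu=0$.

\section{Further Comments}
\subsection{Weights}
Theorem \ref{thm1} also gives the local bounds of \cite[Theorem 2]{Xi}, in which a test function $w\in C_0^\infty(I)$ is inserted. Indeed, let $F(t)$ be the inner product over the part $s\le t$ of the arc. Theorem \ref{thm1} bounds $F$ uniformly in $t$, and the weighted inner product equals $-\int_Iw'F$.

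\subsection{Generalized Periods}
Let $|\nu|<c\la$, and replace $\overline{e_\mu}$ by $e^{-i\nu s}$ in \S4. On an arc with $\ell(\gamma)\le\delta$, the transversal part and the remainder contribute $O(1)$. The tangential part contributes $O(\la^{-1/2})$, by \eqref{ibp} with $\Psi=\la\phi-\nu s$. For a closed curve we thus recover the generalized period bound of \cite{Xi}, in the form
$$\Big|\int_\gamma e_\la(\gamma(s))\,e^{-i\nu s}\,ds\Big|\le C\,\ell(\gamma).$$

\subsection{Other Curves and Higher Dimensions}
By \eqref{locinner}, any improvement of \eqref{rest} for $e_\mu$ passes to \eqref{quarter}. For example, if $\kappa$ never vanishes then $\|e_\mu\|_{L^2(\gamma)}\le C_\gamma(1+\mu)^{1/6}$ by \cite[Theorem 2]{BGT}, so \eqref{quarter} holds with exponent $\frac16$ and a constant depending on $\gamma$. The analogue of Theorem \ref{thm1} for hypersurfaces, sketched in \cite[\S6]{Xi} and also treated in \cite{Brown}, is not considered here.

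\begin{thebibliography}{OLBC10}

\bibitem[Bro22]{Brown} M.~M. Brown, \emph{On the growth of generalized Fourier coefficients of restricted eigenfunctions}, arXiv:2204.01881.

\bibitem[BGT07]{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. \textbf{138} (2007), 445--486.

\bibitem[CS15]{CS} X.~Chen and C.~D. Sogge, \emph{On integrals of eigenfunctions over geodesics}, Proc. Amer. Math. Soc. \textbf{143} (2015), 151--161.

\bibitem[CHT15]{CHT} H.~Christianson, A.~Hassell and J.~A. Toth, \emph{Exterior mass estimates and $L^2$ restriction bounds for Neumann data along hypersurfaces}, Int. Math. Res. Not. (2015); arXiv:1303.4319.

\bibitem[Gal16]{Gal} J.~Galkowski, \emph{The $L^2$ behavior of eigenfunctions near the glancing set}, arXiv:1604.01699.

\bibitem[Goo83]{Good} A.~Good, \emph{Local analysis of Selberg's trace formula}, Lecture Notes in Math. 1040, Springer, 1983.

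\bibitem[Hej82]{Hej} D.~A. Hejhal, \emph{Sur certaines s\'eries de Dirichlet associ\'ees aux g\'eod\'esiques ferm\'ees d'une surface de Riemann compacte}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 273--276.

\bibitem[H\"or85]{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[OLBC10]{NIST} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert and C.~W. Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge Univ. Press, 2010.

\bibitem[Rez15]{Rez} A.~Reznikov, \emph{A uniform bound for geodesic periods of eigenfunctions on hyperbolic surfaces}, Forum Math. \textbf{27} (2015), 1569--1590.

\bibitem[Sog88]{Sef} C.~D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. \textbf{77} (1988), 123--138.

\bibitem[Sog93]{SFIO} C.~D. Sogge, \emph{Fourier integrals in classical analysis}, Cambridge Univ. Press, 1993.

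\bibitem[Ste93]{Stein} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\bibitem[Tat98]{Tat} D.~Tataru, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 185--206.

\bibitem[Xi17]{Xi} Y.~Xi, \emph{Inner product of eigenfunctions over curves and generalized periods for compact Riemannian surfaces}, arXiv:1711.04707.

\bibitem[Zel92]{Zel} S.~Zelditch, \emph{Kuznecov sum formulae and Szeg\H{o} limit formulae on manifolds}, Comm. Partial Differential Equations \textbf{17} (1992), 221--260.

\end{thebibliography}

\end{document}
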